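\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Free Path Lengths for the Periodic Lorentz Gas]
      {On the Tail of the Distribution of Free Path Lengths\\
       for the Periodic Lorentz Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place a disk of diameter $r$ at each point of $\Z^2$. Let $\Phi_r(L)$ be the
probability that a particle travels farther than $L$ before meeting a disk,
when its position is uniform and its direction is independent with a given
density. We give a short proof that, for $t\ge4$,
$$
\frac2{\pi^2t}\le\liminf_{r\to0^+}\Phi_r\left(\frac tr\right)
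\le\limsup_{r\to0^+}\Phi_r\left(\frac tr\right)\le\frac{2t}{\pi^2(t-2)^2}\,.
$$
This contains the theorem of Caglioti-Golse [Commun. Math. Phys. 236 (2003),
199--221], with a smaller error term and with no averaging in $r$. The proof
uses the pigeonhole principle, the concavity of the chord length of a convex
set, and the density $6/\pi^2$ of coprime pairs.
\end{abstract}

\maketitle

\section{The problem and the main results}

\subsection{The periodic Lorentz gas}

For $0<r<\frac12$, the obstacles are the closed disks of diameter $r$ centered
at the points of $\Z^2$. Their complement is denoted by $Z_r$. A particle
leaving $x\in Z_r$ with velocity $v\in\Sph^1$ has free path length
$$
\tau_r(x,v)=\inf\{\lambda>0\,|\,x+\lambda v\in\partial Z_r\}\,.
$$
This function is periodic in $x$, so we take $x$ in $Y_r=Z_r/\Z^2$, a subset
of $\T^2=\R^2/\Z^2$ of area $1-\pi r^2/4$.

\subsection{The distribution of free path lengths}

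Let $\sigma$ be the uniform probability measure on $\Sph^1$. By a {\it density}
we mean a function $m\ge0$ on $\Sph^1$ with $\int m\,d\sigma=1$. Set
$$
\Phi^m_r(L)=\frac1{1-\pi r^2/4}\iint_{Y_r\times\Sph^1}
\mathbf 1_{\tau_r(x,v)>L}\,m(v)\,dx\,d\sigma(v)\,.
$$
The relevant scale is $L=t/r$. We write $\Lambda^m_+(t)$ and $\Lambda^m_-(t)$
for the upper and lower limits, as $\eps\to0^+$, of the Ces\`aro means
\begin{equation}\label{Cesaro}
\frac1{|\ln\eps|}\int_\eps^{1/4}\Phi^m_r\left(\frac tr\right)\frac{dr}r\,.
\end{equation}

\subsection{Main result}

Bourgain, Golse and Wennberg \cite{BGW} showed that $\Phi^m_r(t/r)$ is of
order $1/t$. Caglioti and Golse \cite{CG} identified the constant: for bounded
$m$, they obtained $\Lambda^m_\pm(t)=2/(\pi^2t)+O(t^{-2})$. Their argument
combines the Blank-Krikorian partition of the torus into three strips,
continued fractions, and the ergodic theorem for the Gauss map.

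The limit of $\Phi^m_r(t/r)$ as $r\to0^+$ is now known to exist. For $m=1$,
Boca and Zaharescu \cite{BZ} computed it, confirming a formula of Dahlqvist
\cite{Da}, by means of the same partition, Farey fractions and bounds on
Kloosterman sums. Marklof and Str\"ombergsson \cite{MS1} proved its existence
in all dimensions by equidistribution in a space of lattices. Starting from
that result, they gave a short derivation of the tail by reduction theory
\cite[Theorem 3.5]{MS2}.

Our purpose is to show that the tail can be found without any of these tools.
The proof below is self-contained.

\begin{Thm}\label{MAIN}
For each density $m\in L^1(\Sph^1)$ and each $t\ge4$,
\begin{equation}\label{main}
\frac2{\pi^2t}\le\liminf_{r\to0^+}\Phi^m_r\left(\frac tr\right)
\le\limsup_{r\to0^+}\Phi^m_r\left(\frac tr\right)\le\frac{2t}{\pi^2(t-2)^2}\,.
\end{equation}
\end{Thm}

\begin{Cor}[Theorem 1.1 of \cite{CG}]\label{COR}
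For each density $m$ and each $t\ge4$,
\begin{equation}\label{cor1}
0\le\Lambda^m_\pm(t)-\frac2{\pi^2t}\le\frac8{\pi^2(t-2)^2}\,.
\end{equation}
In particular $\Lambda^m_\pm(t)\sim2/(\pi^2t)$ as $t\to+\infty$. If $m$ is
bounded, then
\begin{equation}\label{cor2}
\left|\Lambda^m_\pm(t)-\frac2{\pi^2t}\right|\le\frac{8\|m\|_{L^\infty}}{|t-3|^j}
\quad\hbox{ for }j=1,2\hbox{ and }t>\sqrt2\,,\ t\ne3\,.
\end{equation}
\end{Cor}

In the arXiv version of \cite{CG}, the theorem is stated with the bound
$8\|m\|_{L^\infty}/(t-3)$, which makes sense only for $t>3$, while the proof
ends with $8\|m\|_{L^\infty}/(t-3)^2$. Estimate (\ref{cor2}) covers both.

Here is the idea of the proof. For fixed $v$, the starting points that lead to
a collision by time $t/r$ form the image in $\T^2$ of a convex set of area
larger than $t$. Such a set either covers the torus or is narrow across some
rational direction, and then it covers almost all of a band in that direction.
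The uncovered area is therefore squeezed between two values of one explicit
sum over rational directions. The mean of this sum over $v$ is a Riemann sum.

Several ingredients are borrowed. The lower bound is the count of particles
that stay in an obstacle-free channel, as in Bleher \cite{Bl} and \cite{BGW}.
For fixed $r$ and $L\to+\infty$, channels give the exact asymptotics
\cite{Bl,De,NSV}, and Dettmann \cite{De} studied the resulting sum as
$r\to0^+$, which is the opposite order of limits. That a convex set missing a
lattice is narrow in some rational direction is Khinchin's flatness principle
(see \cite{KL}). It underlies B\'ar\'any's bound on the probability that a
randomly placed convex body misses the lattice \cite{Ba}, and the estimates
for random lattices in \cite{St,MS2}, which are the closest to our argument in
spirit. What we add is the two-sided inequality of Proposition \ref{COVER}.
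It holds for each $r$ and each $v$, so that the existence of a limiting
distribution is never needed.

\section{A covering of $\T^2$}

Let $P$ be the set of vectors of $\Z^2$ with coprime coordinates, and write
$w\wedge x=w_1x_2-w_2x_1$. For a compact convex set $K\subset\R^2$, of area
$|K|$, define
\begin{itemize}
\item $u(K)$, the area of the part of $\T^2$ not covered by the image of $K$;
\item $s_K(w)$, the length of the interval $\{w\wedge x\,|\,x\in K\}$, for
$w\in P$.
\end{itemize}
These quantities and $|K|$ are unchanged when a matrix of $SL_2(\Z)$ is applied
to both $K$ and $w$. By B\'ezout's identity, we may therefore assume that any
one given $w\in P$ equals $(0,1)$. In that case $s_K(w)$ is the length of the
projection $I$ of $K$ on the horizontal axis.

\begin{Prop}\label{COVER}
Let $|K|>t\ge4$ and $\kappa=1-2/t$. Then
$$
\frac12\sum_{w\in P}\bigl(1-s_K(w)\bigr)_+\le u(K)
\le\frac12\sum_{w\in P}\bigl(1-\kappa s_K(w)\bigr)_+\,.
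$$
\end{Prop}

\begin{proof}
{\it Lower bound.} Let $w,w'\in P$ with $w'\ne\pm w$. The linear map
$x\mapsto(w\wedge x,w'\wedge x)$ has a nonzero integer determinant and sends
$K$ into a rectangle with sides $s_K(w)$ and $s_K(w')$. Hence
$s_K(w)s_K(w')\ge|K|>1$, and at most one pair $\pm w$ contributes to the
left-hand sum. If there is one, take $w=(0,1)$. The image of $K$ lies in the
vertical band of $\T^2$ over $I$, so that $u(K)\ge1-s_K(w)$.

{\it Upper bound.} The set $\frac12K$ has area larger than $1$, so two of its
points have the same image in $\T^2$ (Blichfeldt's pigeonhole argument).
Thus two points of $K$ differ by $2kw$, with $k\ge1$ an integer and $w\in P$.
Take $w=(0,1)$ and write $s=s_K(w)$. Let $c(\xi)$ be the length of the vertical
chord of $K$ over $\xi\in I$, and let $\ell=c(\xi_0)$ be its maximum. Then
\begin{equation}\label{chord}
\ell\ge2\qquad\hbox{and}\qquad s\ell\ge|K|>t\,.
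\end{equation}
Since $c$ is concave and nonnegative,
$$
c\left(\tfrac1\ell\xi_0+\left(1-\tfrac1\ell\right)\xi\right)
\ge\tfrac1\ell c(\xi_0)=1\quad\hbox{ for all }\xi\in I\,.
$$
So $c\ge1$ on an interval of length $(1-1/\ell)s$. A vertical chord of length
at least $1$ covers a whole vertical circle of $\T^2$, and therefore
\begin{equation}\label{band}
u(K)\le\bigl(1-(1-1/\ell)s\bigr)_+\,.
\end{equation}
If $u(K)=0$, we are done. Otherwise $(1-1/\ell)s<1$. The first inequality in
(\ref{chord}) then gives $s<2$, and the second gives $\ell>t/2$. Hence
$1-1/\ell>\kappa$, and (\ref{band}) yields $u(K)\le(1-\kappa s)_+$. This is the
contribution of the pair $\pm w$ to the right-hand side.
\end{proof}

\section{An averaging formula}

For $a,b>0$ and $v\in\Sph^1$, consider the finite sum
$$
G_{a,b}(v)=\frac12\sum_{w\in P}\bigl(1-a|w|-b|w\wedge v|\bigr)_+\,.
$$
The next statement is a spherical version of Siegel's mean value formula (see
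\cite{AGT} for general results of this type). For this particular sum it is a
direct computation.

\begin{Prop}\label{MEAN}
For each continuous density $m$,
$$
ab\int_{\Sph^1}G_{a,b}\,m\,d\sigma\to\frac2{\pi^2}
\quad\hbox{ as }a\to0^+\hbox{ and }b\to+\infty\,.
$$
\end{Prop}

\begin{proof}
Assume $b>1$. Let $\theta$ and $\alpha_w$ be the polar angles of $v$ and $w$,
and view $m$ as a function of the angle. The terms $w$ and $-w$ are equal, and
they vanish if $w\cdot v=0$. So we may drop the factor $\frac12$ and keep only
the terms with $w\cdot v>0$. The substitution $z=\sin(\theta-\alpha_w)$ gives
$$
\int G_{a,b}\,m\,d\sigma=\frac1{2\pi}\sum_{w\in P}\int_{-1}^1
\bigl(1-a|w|-b|w||z|\bigr)_+\frac{m(\alpha_w+\arcsin z)}{\sqrt{1-z^2}}\,dz\,.
$$
The integrand vanishes unless $|z|\le1/b$. In that range its second factor is
$m(\alpha_w)+o(1)$ as $b\to+\infty$, uniformly in $w$ and $z$, since $m$ is
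uniformly continuous. The integral of its first factor is the area of a
triangle, namely $(1-a|w|)_+^2/(b|w|)$. Hence
$$
ab\int G_{a,b}\,m\,d\sigma
=\frac{a^2}{2\pi}\sum_{w\in P}F_m(aw)+o(1)\,a^2\sum_{w\in P}F_1(aw)\,,
$$
where
$$
F_m(y)=\frac{(1-|y|)_+^2}{|y|}\,m\left(\frac y{|y|}\right)
$$
and $F_1$ corresponds to $m=1$. Both sums are Riemann sums over $P$, which has
density $6/\pi^2$ in $\Z^2$. By Lemma \ref{PRIM} in the Appendix, the second
term tends to $0$ and the first tends to
$$
\frac1{2\pi}\cdot\frac6{\pi^2}\int_{\R^2}F_m(y)\,dy
=\frac6{\pi^2}\int_0^1(1-\rho)^2d\rho=\frac2{\pi^2}\,.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{MAIN} and Corollary \ref{COR}}

\subsection{Step 1: from free paths to coverings}

Fix $t\ge4$ and set $\kappa=1-2/t$. For $v\in\Sph^1$, let
$$
K_v=\{y-\lambda v\,|\,|y|\le r/2\,,\ 0\le\lambda\le t/r\}\,.
$$
A point $x$ lies outside $K_v+\Z^2$ exactly when the segment from $x$ to
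$x+(t/r)v$ meets no obstacle, that is, when $x\in Z_r$ and $\tau_r(x,v)>t/r$.
Therefore
\begin{equation}\label{Phi-u}
\left(1-\frac{\pi r^2}4\right)\Phi^m_r\left(\frac tr\right)
=\int_{\Sph^1}u(K_v)\,m(v)\,d\sigma(v)\,.
\end{equation}
The set $K_v$ is the sum of a disk and a segment. It is compact and convex, and
$$
|K_v|=t+\frac{\pi r^2}4\,,\qquad s_{K_v}(w)=r|w|+\frac tr|w\wedge v|\,.
$$
Proposition \ref{COVER} thus reads
\begin{equation}\label{squeeze}
G_{r,\,t/r}(v)\le u(K_v)\le G_{\kappa r,\,\kappa t/r}(v)\,.
\end{equation}

\subsection{Step 2: averaging over directions}

Suppose first that $m$ is continuous. Integrate (\ref{squeeze}) against
$m\,d\sigma$ and let $r\to0^+$. Proposition \ref{MEAN} applies with $ab=t$ on
the left and with $ab=\kappa^2t=(t-2)^2/t$ on the right. In view of
(\ref{Phi-u}), this gives (\ref{main}).

Any density is an $L^1$ limit of continuous densities. Since $0\le u\le1$,
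replacing $m$ by $m'$ changes (\ref{Phi-u}) by at most
$\|m-m'\|_{L^1(\sigma)}$, for every $r$. The bounds in (\ref{main}) do not
depend on $m$, so they hold for all densities. Theorem \ref{MAIN} is proved.
\qed

\subsection{Step 3: the Ces\`aro means}

As $\eps\to0^+$, the measure $dr/(r|\ln\eps|)$ on $(\eps,\frac14)$ has total
mass tending to $1$ and concentrates at $r=0$. Since $0\le\Phi^m_r\le1$, the
upper and lower limits of (\ref{Cesaro}) lie between those of $\Phi^m_r(t/r)$.
Now (\ref{cor1}) follows from (\ref{main}), because
$$
\frac t{(t-2)^2}-\frac1t=\frac{4t-4}{t(t-2)^2}\le\frac4{(t-2)^2}\,.
$$
Finally, $\|m\|_{L^\infty}\ge1$. Hence (\ref{cor1}) implies (\ref{cor2}) for
$t\ge4$. For $\sqrt2<t<4$, the left-hand side of (\ref{cor2}) is at most $1$
and the right-hand side exceeds $1$. \qed

\section{Final remarks}

For continuous $m$, the argument is uniform in $t$. Indeed, $a$ and $b$ tend to
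their limits independently in Proposition \ref{MEAN}, and both sides of
(\ref{squeeze}) have $a\le r$ and $b\ge2/r$ for all $t\ge4$. It follows that
$rL\,\Phi^m_r(L)\to2/\pi^2$ whenever $r\to0^+$ and $rL\to+\infty$, at any
relative speed.

The order $t^{-2}$ of the error in (\ref{cor1}) cannot be improved: for $m=1$,
the limit computed in \cite{BZ} is $2/(\pi^2t)+1/(2\pi^2t^2)+O(t^{-3})$. Like
the theorem of \cite{CG}, Theorem \ref{MAIN} does not assert that this limit
exists for fixed $t$. For that we refer to \cite{BZ,MS1}.

\section{Appendix:\\ Sums over coprime pairs}

We include the proof of the following classical fact.

\begin{Lem}\label{PRIM}
Let $F$ be continuous on $\R^2\setminus\{0\}$, with $|F(y)|\le C/|y|$ and
$F(y)=0$ for $|y|\ge1$. Then
$$
a^2\sum_{w\in P}F(aw)\to\frac6{\pi^2}\int_{\R^2}F(y)\,dy
\quad\hbox{ as }a\to0^+\,.
$$
\end{Lem}

\begin{proof}
Let $S(h)=h^2\sum_{n\in\Z^2\setminus\{0\}}F(hn)$. For $j\ge1$, there are $8j$
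points $n$ with $\max(|n_1|,|n_2|)=j$, and each has $|n|\ge j$. So the terms
with $|hn|\le\delta$ contribute at most $8C\delta$ to $S(h)$ in absolute value,
for all $h,\delta>0$. Taking $\delta=1$ shows that $|S|\le8C$. Taking $\delta$
small, and using ordinary Riemann sums on $|y|>\delta$, shows that
$S(h)\to\int F$ as $h\to0^+$.

The M\"obius function satisfies $\sum_{d|\gcd(n_1,n_2)}\mu(d)=\mathbf 1_P(n)$
for $n\ne0$, whence
$$
a^2\sum_{w\in P}F(aw)=\sum_{d\ge1}\frac{\mu(d)}{d^2}\,S(da)\,.
$$
We conclude by dominated convergence, since
$\sum_{d\ge1}\mu(d)/d^2=6/\pi^2$.
\end{proof}

\end{document}
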